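\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\v}[1]{\mathbf{#1}}
\newcommand{\uv}[1]{\hat{\mathbf{#1}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Ferro-nematic order in the exact ground state of the dipolar Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exact ground state of a spin-$1/2$ Fermi gas with magnetic
dipolar forces is locally ferro-nematic if the singlet repulsion has a long enough
range and exceeds the Stoner value, or has a fixed Gaussian profile and is strong
enough. At weak dipolar coupling we determine the energy to second order, and the
phase boundary and both Fermi surfaces to first order. The nematic tensor is then
locked to the spin density,
$Q_{ij}=\frac{2\pi}{5}\mu^2(m_im_j-\frac13m^2\delta_{ij})$, with a coefficient set by
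the magnetic moment alone. For strong repulsion the order persists, in the pair
correlations, at every dipolar coupling.
\end{abstract}
\maketitle

Dipolar forces deform the Fermi surface (FS) of a gas polarized by an external
field \cite{Miyakawa,Chan}. The effect has been seen in magnetic atoms and in polar
molecules \cite{expt}. Fregoso and Fradkin \cite{FF} predicted that a spin-$1/2$ gas
can polarize and deform with no field at all, forming a \emph{ferro-nematic} state
(see also Ref.~\cite{Mahanti}). Their evidence was a four-parameter Hartree-Fock (HF)
trial state at couplings of order one, where they regarded it as only qualitative.

Is the true ground state ferro-nematic? A trial state cannot decide this. The
deformation lowers the energy only at second order in the dipolar coupling, and the
neglected correlation energy is at least as large. Here we answer the question, in
two regimes of the repulsion, by bounding the energy of all many-body states from
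below and matching the bound from above.

Later work obtained the first-order self-energy of an assumed polarized
state \cite{FF2}, the linear instabilities of the paramagnet \cite{Sogo,LiWu}, and
variational states in a trap \cite{Bienias}. Maeda, Hatsuda and Baym \cite{Maeda}
found a layered state that beats the ferro-nematic one over much of the phase
diagram. Correlations are also known to alter the Stoner transition \cite{Duine}. To
our knowledge, ferro-nematic order has not been established beyond such
approximations. Our proof borrows the Kac limit \cite{Kac}, Griffiths' use of
reversed domains and positive field energy \cite{Griffiths}, the control of
correlations by the kinetic energy \cite{HPR}, and the completion of squares of
Refs.~\cite{square}.

Consider fermions of magnetic moment $\mu$ in a periodic box of side $L$, at chemical
potential $\zeta>0$. We use units in which the kinetic energy is $k^2$, and write
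$\lambda=4\pi\mu^2$ and $\int_{\v k}=\int d^3k/(2\pi)^3$. The Hamiltonian is
\begin{align}
H&=\sum_{\v k\sigma}(k^2-\zeta)a^\dagger_{\v k\sigma}a_{\v k\sigma}+W+\lambda D,\\
W&=\frac g4\int d^3x\,d^3y\;w_R(\v x-\v y)
 :\!\rho(\v x)\rho(\v y)-\v s(\v x)\cdot\v s(\v y)\!:\,,\\
D&=\frac1{2L^3}\sum_{\v p}:\!\v s_{-\v p}\cdot
 \big[\Pi(\v p)-\tfrac13\big]\v s_{\v p}\!:\,,
\end{align}
where $\rho=\psi^\dagger\psi$ and $\v s=\psi^\dagger\boldsymbol\sigma\psi$. For
$\v p\neq0$, $\Pi=\uv p\uv p$, so the dipolar tail is kept in full. $\Pi(0)$ is the
demagnetizing tensor of the sample, any real nonnegative symmetric matrix of unit
trace. Ref.~\cite{FF} corresponds to a sphere, $\Pi(0)=1/3$.

A $1/r^3$ attraction needs a short-distance cutoff. We take
$\psi(\v x)=L^{-3/2}\sum_{\v k}u(k)e^{i\v k\cdot\v x}a_{\v k}$, with $u$ smooth,
nonincreasing, compactly supported, and equal to 1 for $k^2\le2\zeta$. Then
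$\psi(\v x)$ is a bounded operator. Modes outside the support of $u$ are empty in the
ground state, and we omit them from momentum integrals. None of our first-order
results depends on $u$.

$W$ is a repulsion $2g\,w_R(r)$ in the singlet channel. Here $w_R=\eta_R*\eta_R$, and
$\eta_R$ is a normalized Gaussian of width $R$. It replaces the contact term of
Ref.~\cite{FF}, and for large $R$ it has the same mean-field energy $gn_1n_2$. Some
replacement is needed, since a repulsive potential of vanishing range does not
scatter in three dimensions. Let $\ell$ be the length over which observables are
averaged. After $L\to\infty$, and at fixed $\lambda$, we consider
\[
\text{regime A:}\ \ R=\ell\to\infty\ \text{at fixed }g;\qquad
\text{regime B:}\ \ g\to\infty,\ \text{then }\ell\to\infty,\ \text{at any fixed }R.
\]
All limits are taken along arbitrary convergent subsequences of ground states,
averaged over translations. We call the limiting energy density $\mathcal E$.

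Dipolar magnets form domains, so the order parameters must be local. Call an
operator local if it is a polynomial in $a,a^\dagger$ with a smooth, compactly
supported momentum kernel. For even local $O$ let
$\bar O=\int d^3x\,\eta_\ell(\v x)O(\v x)$. These averages are bounded and commute up
to $O(\ell^{-3})$, so their limiting moments are those of classical random
variables. The map $O\mapsto\bar O$ is linear, positive and asymptotically
translation invariant. Each realization is therefore a translation-invariant state
$\omega$:
\begin{equation}
\langle\bar O_1\cdots\bar O_r\rangle\to\E\,[\,\omega(O_1)\cdots\omega(O_r)\,].
\label{ensemble}
\end{equation}
Thus $\omega$ is the state in a randomly placed region of size $\ell$, and $\E$ is the
average over such states. Nothing is assumed about their correlations.

Each $\omega$ has a density $n=\omega(\rho)$ and a spin density
$\v m=\omega(\v s)=m\v e$, with $|\v e|=1$. Its momentum distribution is a $2\times2$
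matrix $0\le\gamma(\v k)\le1$. We quantize spin along $\v e$, label the components
$\sigma=1,2$, and put $n_{1,2}=(n\pm m)/2$ and $\tau_{1,2}=\pm1$. Nematic order is
measured by the quadrupole moments of the momentum distribution \cite{OKF} and of
the pair correlations,
\begin{equation}
Q_{ij}=\int_{\v k}\big(k_ik_j-\tfrac13k^2\delta_{ij}\big)\tr\gamma(\v k),\qquad
N_{ij}=\int_{\v p\ne0}\big(\hat p_i\hat p_j-\tfrac13\delta_{ij}\big)\,d\mathcal S(\v p),
\end{equation}
where $\omega(:\!\rho(0)\rho(\v y)\!:)=\int e^{i\v p\cdot\v y}d\mathcal S(\v p)$. Both
vanish in an isotropic fluid.

Our results involve the Stoner function with a Lorentz-field term,
\begin{equation}
f(n_1,n_2)=\sum_\sigma\big(\tfrac35k_\sigma^2-\zeta\big)n_\sigma+gn_1n_2
-\frac\lambda6(n_1-n_2)^2,\qquad k_\sigma^3=6\pi^2n_\sigma,
\end{equation}
on $0\le n_2\le n_1\le\int_{\v k}u^2$, with $n_2=0$ in regime B. A star marks values at
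its minimum. As in Ref.~\cite{FF}, $M=m^*/n^*$, $\lambda_s=gn^*/\epsilon_F$ and
$\lambda_d=\mu^2n^*/\epsilon_F$, with $\epsilon_F=(3\pi^2n^*)^{2/3}$.

In statements a)--d) we let $\lambda\to0$ at fixed $\zeta$. In regime A, $g$ may vary
with $\lambda$, provided that $g\to g_0>0$ and $z\equiv\zeta(g_0/6\pi^2)^2\ne1$. The
Stoner point $\lambda_s=4/3$ is $z=20/27$. The excluded value $z=1$ is the onset of
saturation, $\lambda_s=2^{2/3}$. Errors in quantities that depend on $\omega$ are
root-mean-square errors under $\E$. We prove the following for every sample shape.

a) The energy is $\mathcal E=f^*+\lambda^2e_2+o(\lambda^2)$, where $e_2$ is
Eq.~\eqref{e2} evaluated at the $\lambda=0$ minimum of $f$.

b) The local densities are $n=n^*+o(\lambda)$ and $m^2=m^{*2}+o(\lambda)$. If
$\Pi(0)$ is positive definite, the total spin obeys
$\langle\v s_{\v p=0}^2\rangle/L^6=o(\lambda)$. The axis $\v e$ of the ordered gas then
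varies across the sample.

c) In regime A with $z>20/27$, and in regime B,
\begin{equation}
\sum_\sigma\int_{\v k}\Big|\gamma_{\sigma\sigma}(\v k)-
\Theta\big(k_\sigma^{*2}-\alpha_\sigma^{-1}k_\perp^2-\alpha_\sigma^2k_\parallel^2\big)\Big|
=o(\lambda),
\label{FS}
\end{equation}
where $k_\parallel=\v k\cdot\v e$ and, with $r=k_2^*/k_1^*$,
\begin{align}
\alpha_1&=1-\frac{\pi\lambda_d}3\,\frac{1+M-2(1-M)F(1/r)}{(1+M)^{2/3}}<1,\qquad
\alpha_2=1+\frac{\pi\lambda_d}3\,\frac{2(1+M)F(r)-(1-M)}{(1-M)^{2/3}}>1,
\label{alpha}\\
F(t)&=\frac12+\frac3{16}\Big(t^2-\frac1{t^2}\Big)
+\frac{3(1-t^2)^3}{32t^3}\ln\Big|\frac{1+t}{1-t}\Big|.
\end{align}
For $M=1$ the second sea is absent. The majority FS is prolate and the minority FS
is oblate, and the error in Eq.~\eqref{FS} is smaller than either distortion.

d) Under the conditions of c),
\begin{equation}
Q_{ij}=\frac{2\pi}5\,\mu^2\big(m_im_j-\tfrac13m^2\delta_{ij}\big)+o(\lambda).
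\label{lock}
\end{equation}

e) In regime B, for \emph{every} $\lambda>0$, $m=n$ with probability one and
$\E[\v e\cdot N\v e]<0$.

By Eq.~\eqref{ensemble} and d), the rotation-invariant correlator
$\langle\bar s_i\bar s_j\bar Q_{ij}\rangle$ is positive, for small $\lambda$, already
at large finite $R$, or at large finite $\ell$ and $g$.

We start the proof by reducing the lower bound to a problem for a single $\omega$.
Let $0\le\chi\le1$ be smooth, equal to 1 near zero, and zero beyond 1. Let $D_\kappa$
be $D$ with the smooth kernel $v_\kappa=[1-\chi(p/\kappa)]\uv p\uv p-\frac13$. Then
\begin{equation}
D=D_\kappa+E_\kappa+O(\kappa^3L^3),\qquad
E_\kappa=\frac1{2L^3}\sum_{\v p}\chi(p/\kappa)\,\v s_{-\v p}\cdot\Pi(\v p)\v s_{\v p}\ge0,
\end{equation}
where the error comes from normal ordering. The density of $D_\kappa$ is local. Since
$\tr v_\kappa=-\chi(p/\kappa)$, normal ordering changes that density only by
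$O(\kappa^3)$. Represent $\omega$ by a translation-invariant vector $\Omega$, and let
$\v P$ be the momentum operator. As $\kappa\to0$, the density of $D_\kappa$ in $\omega$
tends boundedly to
\begin{equation}
d(\omega)=\tfrac12\big\langle s_i(0)\Omega,\,v_{ij}(\v P)\,s_j(0)\Omega\big\rangle,\qquad
v(\v p)=\uv p\uv p-\tfrac13,\quad v(0)=-\tfrac13 .
\end{equation}

In regime A,
$\langle W\rangle/L^3=\frac g4\langle\bar\rho^2-\bar{\v s}^2\rangle+O(R^{-3})$, which
tends to $g\,\E[n_1n_2]$. In regime B, $\langle W\rangle/L^3$ stays bounded, because
the empty state has zero energy and the other terms of $H/L^3$ are bounded below.
The integrand of $W$ is a positive operator and $w_R>0$. The singlet pair density
therefore vanishes at every separation as $g\to\infty$. Averaging it with
$\eta_\ell$ gives $\E[n_1n_2]=0$, so $n_2=0$ with probability one. Keeping only the
$\v p=0$ term of $E_\kappa$, we find
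\begin{equation}
\mathcal E\ge\E\,\F(\omega)
+\frac\lambda2\lim\frac{\langle\v s_{0}\cdot\Pi(0)\v s_{0}\rangle}{L^6},\qquad
\F(\omega)=\int_{\v k}(k^2-\zeta)\tr\gamma+gn_1n_2+\lambda d(\omega).
\label{reduce}
\end{equation}
In regime B, $\psi_2\Omega=0$. There we delete the $g$ term and every normal-ordered
term containing $\psi_2$, and the argument below applies with one component.

Next we expand about two spherical Fermi seas. Fix an axis $\v e$ and levels
$\nu_2\le\nu_1\le3\zeta/2$, with $\nu_1>0$ and $\nu_2\ne0$. All estimates will be uniform
on compact sets of such $\nu$. Put
\begin{equation}
\xi_\sigma=k^2-\zeta+(\zeta-\nu_\sigma)u^2,\qquad
G(\omega)=\sum_\sigma\int_{\v k}\xi_\sigma\gamma_{\sigma\sigma}
+\lambda\big[d(\omega)+\tfrac16m^2\big].
\end{equation}
Let $\omega_0$ be the Slater state that fills $\xi_\sigma<0$. For now $k_\sigma$ denotes
its Fermi radii, with $k_2=0$ if $\nu_2<0$. For an arbitrary $\omega$ write
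$\delta\gamma=\gamma-\gamma_0$ and $x_\sigma=|\delta\gamma_{\sigma\sigma}|$. The number and
the energy of its excitations are
\begin{equation}
X=\sum_\sigma\int_{\v k}x_\sigma,\qquad K=\sum_\sigma\int_{\v k}|\xi_\sigma|x_\sigma .
\end{equation}
Both are bounded. The shell $|\xi_\sigma|\le t$ has volume at most $Ct$, and
$x_\sigma\le1$. Hence $X\le Ct+K/t$ for all $t$, which gives $X\le C\sqrt K$.

Apply Wick's theorem relative to $\omega_0$, first with $v_\kappa$ and then letting
$\kappa\to0$. Because $v$ is symmetric and traceless for $\v p\neq0$, the exchange
functional is $-\frac12\int_{\v k}\int_{\v k'}\v t_{\v k}\cdot v(\v k-\v k')\v t_{\v k'}$,
where $\v t_{\v k}=u^2\tr\boldsymbol\sigma\gamma$. It vanishes at $\omega_0$ by isotropy.
We obtain the identity
\begin{equation}
G(\omega)-G(\omega_0)=K-\lambda\int_{\v k}u^2\,\v b\cdot\tr(\boldsymbol\sigma\,\delta\gamma)
+\frac\lambda6|\v m-\v m_0|^2+\lambda V_4 ,
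\label{wick}
\end{equation}
where $V_4$ is the expectation of the quartic term, normal ordered relative to
$\omega_0$. The exchange field is
\begin{align}
\v b(\v k)&=\int_{k_2<k'<k_1}\frac{d^3k'}{(2\pi)^3}\,v(\v k-\v k')\v e
=\beta(k)\big[\uv k(\uv k\cdot\v e)-\tfrac13\v e\big],\\
\beta(k)&=\frac1{2\pi^2}\int_{k_2}^{k_1}dk'\,k'^2j(k/k'),\qquad
j(t)=1-\frac34\int_{-1}^1\frac{(1-y^2)\,dy}{1+t^2-2ty}.
\label{beta}
\end{align}
This is the known HF self-energy \cite{Chan,FF2}. Integration gives $j=F-tF'/3$, so
\begin{equation}
\beta(k)=\big[k_1^3F(k/k_1)-k_2^3F(k/k_2)\big]/6\pi^2 .
\label{betaF}
\end{equation}
For $0<t\le1$ one has $j(t)=3\sum_{l\ge1}t^{2l}/[(2l-1)(2l+1)(2l+3)]$ and
$j(1/t)=1-t^2+t^2j(t)$. Thus $j>0$, and $\beta(k)>0$ for $k>0$ whenever $k_1>k_2$. The
field $\v b$ is Lipschitz, is smooth off the Fermi spheres, and obeys
$|\v b|\le C\Gamma$ with $\Gamma=\nu_1-\nu_2$.

The component of $\v b$ along $\v e$ deforms the seas. Define
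\begin{equation}
\varepsilon_\sigma=\xi_\sigma-\tau_\sigma q_\sigma u^2(3k_\parallel^2-k^2),\qquad
q_\sigma=\frac{\lambda\beta(k_\sigma)}{3k_\sigma^2},
\label{eps}
\end{equation}
with $q_2=0$ if $\nu_2<0$. This differs from
$\xi_\sigma-\lambda\tau_\sigma u^2\v b\cdot\v e$ by at most $C\lambda|\xi_\sigma|$. Up to
$O(\lambda K)$, the spin-diagonal one-body part of Eq.~\eqref{wick}, including $K$, is
therefore
\begin{equation}
\sum_\sigma\int_{\v k}\varepsilon_\sigma\delta\gamma_{\sigma\sigma}
=\sum_\sigma\int_{\v k}|\varepsilon_\sigma|\,
\big|\gamma_{\sigma\sigma}-\Theta(-\varepsilon_\sigma)\big|
-\lambda^2\sum_\sigma\frac{k_\sigma\beta(k_\sigma)^2}{90\pi^2}+O(\lambda^3).
\label{bath}
\end{equation}
Here we used the density of states $k_\sigma/4\pi^2$ and the angular average $4/45$ of
$(\cos^2\theta-\frac13)^2$.

We now bound the rest of Eq.~\eqref{wick} in terms of $K$. Let $c_{\v k\sigma}$ be
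$a_{\v k\sigma}$ outside the sea and $a^\dagger_{-\v k\sigma}$ inside it. Then $\omega_0$ is
the vacuum of the $c$'s, and $K$ is the density of $H_0=\sum|\xi|c^\dagger c$. A smeared
operator $c[h]=\int_{\v k}h(\v k)c_{\v k\sigma}$ satisfies
\begin{equation}
\|c[h]\|=\|h\|_2,\qquad \|c[h]\Omega\|^2=\int_{\v k}|h|^2x_\sigma
\end{equation}
for radial $h$. Normal ordering any local $O$ then gives
\begin{equation}
|\omega(O)-\omega_0(O)|\le C_O\sqrt X .
\label{local}
\end{equation}
$V_4$ is a finite sum of products of four operators $c_i=c[h_i]$ or their adjoints,
with $|h_i|\le1$. They form two pairs joined by $v(\v P)$. We use only $\|v\|\le1$, so
the dipolar tail causes no divergence.

A term with both creators and annihilators is bounded by two factors $\|h_i\|_2$
times two factors $\|c_i\Omega\|$. For $(c^\dagger c^\dagger)(cc)$, $(c^\dagger c)(cc)$ and
their adjoints this is the Schwarz inequality, and either member of $cc$ may be
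chosen to act on $\Omega$. For $(c_1^\dagger c_2)(c_3^\dagger c_4)$, undoing the normal
order adds the contraction of $c_2$ with $c_3^\dagger$, a multiplier bounded by
$\|h_2\|_2\|h_3\|_2$. The bound then holds with $c_1,c_4$ acting on $\Omega$ or, after
interchanging the pairs, with $c_2,c_3$. In each case one operator can be estimated in
either way. Split it at $|\xi|=t$, bound the inner part in norm, and let the outer
part act on $\Omega$. With $t=K^{1/4}$ the term is at most
\begin{equation}
C\big(\sqrt t\,X+\sqrt{KX/t}\,\big)\le CK^{5/8}.
\end{equation}

In a term with four annihilators, any one of them may be moved next to $\Omega$, by
anticommuting it within its pair and interchanging the pairs. Divide momenta into
shells $|\xi|\sim2^{-l}$, and sort the contributions by the outermost shell that
occurs. An operator in that shell gives $C(2^lK)^{1/2}$ on $\Omega$. The other three
lie in $|\xi|\le C2^{-l}$ and have norms at most $C2^{-l/2}$. The sum over $l$ is at
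most $C\sqrt K$. If one operator is confined to $|\xi|\le2\delta$, then one of the
three norms is also at most $C\sqrt\delta$, and the sum is at most $C\sqrt{\delta K}$.

It remains to treat the spin-flip term, which contains $\gamma_{12}$. From
$0\le\gamma\le1$, $|\gamma_{12}|^2$ is at most $\gamma_{11}\gamma_{22}$ and at most
$(1-\gamma_{11})(1-\gamma_{22})$. Outside the region $k_2<k<k_1$ this gives
$|\gamma_{12}|^2\le x_1x_2$. There $\max_\sigma|\xi_\sigma|\ge\Gamma/C$, so the
contribution is at most $C\sqrt{KX}$. Inside that region the term has the form $cc$
plus its adjoint. There $|\gamma_{12}|^2\le\min(x_1,x_2)$ and
$|\xi_1|+|\xi_2|=\Gamma$, so $\Gamma|\gamma_{12}|^2\le\sum_\sigma|\xi_\sigma|x_\sigma$. The
contribution is at most $C\sqrt K$, and the part with some $|\xi_\sigma|\le2\delta$ is at
most $C\sqrt{\delta K}$. The region has volume $O(\Gamma)$, so the same inequalities
give $|\v m-\v m_0|^2\le CK$. Together these estimates imply
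\begin{equation}
G(\omega)-G(\omega_0)\ge K-C\lambda\sqrt K .
\label{crude}
\end{equation}

To sharpen this, fix a small $\delta$. Let $Z$ be the sum of the $cc$ and $cccc$ terms,
with $v$ replaced by $v_\delta$ in the latter. In $Z$, give every operator a smooth
cutoff that vanishes for $|\xi|\le\delta$ and equals 1 for $|\xi|\ge2\delta$. The density
of $Z$ is then local. For such extensive operators, $\omega(\cdot)$ will mean the
expectation per unit volume. Replacing $v$ by $v_\delta$ costs at most
\[
C\,\|\chi(|\v P|/\delta)\,c^\dagger c^\dagger\Omega\|\,\|cc\,\Omega\|
\le C\big(\delta^3+C_\delta\sqrt X\big)^{1/2}\sqrt{K/\delta},
\]
by Eq.~\eqref{local}. Equation~\eqref{wick} becomes
\begin{equation}
G(\omega)-G(\omega_0)=\sum_\sigma\int_{\v k}\varepsilon_\sigma\delta\gamma_{\sigma\sigma}
+\lambda\,\omega(Z+Z^\dagger)+\lambda\mathcal R,\qquad
|\mathcal R|\le C\sqrt{\delta K}+C_\delta K^{5/8}.
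\label{main}
\end{equation}

Now complete the square. Let $Y$ be $Z$ with its kernel divided by the total
excitation energy, so that $[H_0,Y^\dagger]=Z^\dagger$. Put
$A_\sigma=c[\,|\xi_\sigma|^{1/2}\Theta(|\xi_\sigma|-\delta)]$ and
$T_\sigma=[A_\sigma,Y^\dagger]$, which is local. Translation invariance gives
$\sum_\sigma\omega(A_\sigma^\dagger T_\sigma)=\omega(Z^\dagger)$. Also
$\sum_\sigma\omega(A_\sigma^\dagger A_\sigma)=K_>$, the part of $K$ from
$|\xi|\ge\delta$. Expanding $\sum_\sigma\|(A_\sigma+\lambda T_\sigma)\Omega\|^2\ge0$ and
applying Eq.~\eqref{local} to $T_\sigma^\dagger T_\sigma$ yields
\begin{equation}
K_>+\lambda\,\omega(Z+Z^\dagger)\ge-\lambda^2\big(J_\delta+C_\delta\sqrt X\big),\qquad
J_\delta=\sum_\sigma\omega_0(T_\sigma^\dagger T_\sigma)=\omega_0(ZH_0^{-1}Z^\dagger).
\label{sq}
\end{equation}
$J_\delta$ is the usual second-order integral over one and two particle-hole pairs,
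with cutoffs. The one-pair integrand is at most $|\v b|^2/\Gamma\le C$. The two-pair
integrand is at most $C|\xi\xi'\xi''|^{-1/3}$ in three independent momenta, which is
uniformly integrable. So $J_\delta$ converges uniformly as $\delta\to0$, and
\begin{equation}
e_2(\nu)=-\sum_\sigma\frac{k_\sigma\beta(k_\sigma)^2}{90\pi^2}-\lim_{\delta\to0}J_\delta\le0
\label{e2}
\end{equation}
is continuous in $\nu$.

We can now derive the central inequality. Uniformly in $\omega$,
\begin{equation}
G(\omega)-G(\omega_0)\ge\lambda^2e_2(\nu)+C^{-1}\Delta^2-o(\lambda^2),\qquad
\Delta=\sum_\sigma\int_{\v k}\big|\gamma_{\sigma\sigma}-\Theta(-\varepsilon_\sigma)\big| .
\label{key}
\end{equation}
If $K\ge C_0\lambda^2$ with $C_0$ large, the left side is at least $K/2$ by
Eq.~\eqref{crude}, while $\Delta\le X+C\lambda\le C\sqrt K$. If $K<C_0\lambda^2$, insert
Eq.~\eqref{bath} in Eq.~\eqref{main} and split its positive integral at
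$|\xi|=\delta$. The outer part is at least $K_>-C\lambda K/\delta$, and is used in
Eq.~\eqref{sq}. The inner part controls the square of the inner part of $\Delta$, by
the argument that gave $X\le C\sqrt K$, with a constant independent of $\delta$. The
outer part of $\Delta$ is at most $K/\delta$. The total error is at most
$C\sqrt\delta\lambda^2+C_\delta\lambda^{9/4}$. Since $\delta$ is arbitrary,
Eq.~\eqref{key} follows.

To apply it we need the minimum of $f$. At $\lambda=0$, with
$y_\sigma=g_0k_\sigma/6\pi^2$, a minimum satisfies $y_1^2+y_2^3=z=y_2^2+y_1^3$. If
$y_2=0$, the second equation is replaced by $y_1^3\ge z$, which requires $z\ge1$. The
solutions with $y_1>y_2>0$ are
\[
y_1+y_2=t,\qquad y_1y_2=t^2-t,\qquad z=t+t^2-t^3,\qquad 1<t<4/3,
\]
one for each $z\in(20/27,1)$. The Hessian in $(n_1,n_2)$ has diagonal entries
$2g_0/3y_\sigma$ and off-diagonal entries $g_0$. It is positive when $y_1y_2<4/9$ and
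indefinite when $y_1y_2>4/9$. Hence the minimum is unique: it is unpolarized for
$z\le20/27$, partly polarized for $20/27<z<1$, and saturated for $z>1$.

At $z=20/27$ we use the variables $(n,m^2)$ instead. In units $n=\epsilon_F=1$, the
Hessian has diagonal entries $4/3$ and $2/81$ and off-diagonal entries $-1/9$, so it
is positive. In every case this local strong convexity survives at small $\lambda$.
Near the minimum,
\begin{equation}
f-f^*\ge C^{-1}\big[(n-n^*)^2+(m^2-m^{*2})^2\big].
\label{convex}
\end{equation}
For $z>1$ and in regime B we need this only on the line $n_2=0$.

Suppose the densities of $\omega$ lie in a small fixed neighborhood of the minimum.
Take $\v e$ along its magnetization and $\nu_\sigma=(6\pi^2n_\sigma)^{2/3}$. Then
\begin{equation}
\F(\omega)=G(\omega)+\sum_\sigma(\nu_\sigma-\zeta)n_\sigma+gn_1n_2-\frac\lambda6m^2
=f(n_1,n_2)+G(\omega)-G(\omega_0).
\label{split}
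\end{equation}
For $z>1$ take instead $\nu_2=\zeta-(g+\lambda/3)n_1+\lambda n_2/6$, which is negative.
Equation~\eqref{split} then holds with $f(n_1,0)$ on the right, and $n_2\le\Delta$.
Combining Eqs.~\eqref{key} and \eqref{convex} gives
\begin{equation}
\F(\omega)\ge f^*+\lambda^2e_2+C^{-1}\mathcal D^2-o(\lambda^2),\qquad
\mathcal D^2=(n-n^*)^2+(m^2-m^{*2})^2+\Delta^2 .
\label{lower}
\end{equation}
Here we replaced $e_2(\nu)$ by its limiting value $e_2$. This is allowed because
continuity gives $e_2(\nu)\ge e_2-\epsilon-C_\epsilon\mathcal D^2$ for any $\epsilon>0$
and small $\lambda$.

Outside the neighborhood, the Pauli principle gives
$\int_{\v k}(k^2-\zeta)\gamma_{\sigma\sigma}\ge\int_{\v k}(k^2-\zeta)u^2\gamma_{\sigma\sigma}
\ge(\frac35k_\sigma^2-\zeta)n_\sigma$, with $k_\sigma^3=6\pi^2n_\sigma$. Thus
$\F\ge f-C\lambda$, which exceeds $f^*$ by a fixed amount. Setting $\mathcal D=1$ there
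makes Eq.~\eqref{lower} valid for all $\omega$.

The matching upper bound uses two correlated domains. Choose $\nu$ by the same rule
at the minimum of $f$, and let $\omega_*$ be the Slater state that fills
$\varepsilon_\sigma<0$. For small $\lambda$ it agrees with $\omega_0$ on all modes with
$|\xi|\ge\delta$. Cut the box into two equal slabs whose walls are parallel to $\v e$.
Let $\phi_\pm$ be their indicator functions, smoothed over a fixed width so that
$\phi_+^2+\phi_-^2=1$. Start from the quasi-free state with one-body matrix
$\sum_\pm\phi_\pm\gamma_\pm\phi_\pm$, where $\gamma_\pm$ belongs to $\omega_*$ with axis
$\pm\v e$. Apply the unitary $e^{\lambda S}$, where $S$ integrates the density of
$Y-Y^\dagger$ for the axis $\pm\v e$ with weight $\phi_\pm^2$.

The walls contribute $o(L^3)$ to local terms of the energy. Let $\omega'$ be a limit of
the state averaged over one slab; the other slab is treated identically. Nested
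commutators of a local $O$ with $S$ are bounded uniformly in $L$, so
\[
\omega'(O)=\omega_*\big(O+\lambda[O,S]+\tfrac12\lambda^2[[O,S],S]\big)+O(\lambda^3).
\]
Within a slab, $[H_0,S]=-Z-Z^\dagger$. Hence $K$ exceeds its value in $\omega_*$ by
$\lambda^2J_\delta+O(\lambda^3)$, and
$\omega'(Z+Z^\dagger)=-2\lambda J_\delta+O(\lambda^2)$. Spin-diagonal one-body densities
change by $O(\lambda^2)$, since their commutators with $S$ contain only terms that
purely create or purely annihilate excitations. In particular $K\le C\lambda^2$.
Equations~\eqref{bath} and \eqref{main} now give
$G(\omega')-G(\omega_0)\le\lambda^2e_2+o(\lambda^2)$, on letting $\delta\to0$ after
$\lambda\to0$.

The other terms in the middle expression of Eq.~\eqref{split} are stationary at the
minimum of $f$. The $O(\lambda^2)$ shifts of $n_\sigma$ thus cost $O(\lambda^4)$, and a
transverse magnetization could only lower these terms. Therefore
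$\F(\omega')\le f^*+\lambda^2e_2+o(\lambda^2)$.

We must also check $E_\kappa$ and $W$. Before the unitary is applied, the mean spin
density is $\pm m\v e$ outside the walls. It has zero divergence and zero average, so
it contributes $o(L^3)$ to $E_\kappa$. Fluctuations contribute $O(\kappa^3L^3)$, because
each $\v s_{\v p}$ has variance $O(L^3)$ in a quasi-free state. The unitary changes
$\v s(\v x)$ by $O(\lambda)$ in norm, and $\langle E_\kappa\rangle^{1/2}$ is a seminorm in
$\v s$. So $\lambda\langle E_\kappa\rangle/L^3=O(\lambda^3)$ as $\kappa\to0$.

In regime A, the transformed $\bar\rho$ and $\bar{\v s}$ equal averages of local
operators up to $O(\lambda^2)$ in norm. Such averages do not fluctuate in $\omega_*$ as
$R\to\infty$, so $W$ gives $gn_1n_2+O(\lambda^4)$. In regime B, $Y$ contains only
majority operators. The minority density then vanishes far from the walls, and
$\langle W\rangle=o(L^3)$ for every $g$. In both regimes
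\begin{equation}
\mathcal E\le f^*+\lambda^2e_2+o(\lambda^2).
\label{upper}
\end{equation}

Equations~\eqref{reduce}, \eqref{lower} and \eqref{upper} prove a). They also show that
$\E\,\mathcal D^2$ and the total-spin term in Eq.~\eqref{reduce} are $o(\lambda^2)$, which
proves b). When $m^*$ stays positive, b) gives $n_\sigma=n_\sigma^*+o(\lambda)$. The sea
$\varepsilon_\sigma<0$ is, up to volume $O(\lambda^2)$, a spheroid with
$\alpha_\sigma=1-\tau_\sigma q_\sigma$. Equations~\eqref{betaF} and \eqref{eps} turn this
into Eq.~\eqref{alpha}, and $\beta>0$ fixes the signs. This proves c).

Momenta are bounded, so c) determines $Q$ up to $o(\lambda)$. To this accuracy $Q$ is
uniaxial, with
\begin{equation}
\v e\cdot Q\v e=\sum_\sigma\frac{\tau_\sigma q_\sigma k_\sigma^5}{15\pi^2}
=\frac{2\lambda}{15}\Big\{(n_1^2+n_2^2)F(1)-n_1n_2\big[F(r)+F(1/r)\big]\Big\}
=\frac{\lambda m^2}{15}.
\end{equation}
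The last step uses $F(t)+F(1/t)=1$. This is d).

Finally we prove e), where $\lambda$ is arbitrary. We have already shown that $n_2=0$.
For such states $d(\omega)=\frac12\v e\cdot N\v e-\frac16\mathcal S(\{0\})$. Let
$\Phi_{\min}$ be the minimum, over scalar $0\le\gamma\le1$, of
\[
\Phi[\gamma]=\int_{\v k}(k^2-\zeta)\gamma-\frac\lambda6\Big(\int_{\v k}u^2\gamma\Big)^2 .
\]
Every translation-invariant state is a mixture of ergodic ones, and in each of those
$\mathcal S(\{0\})=n^2$ \cite{BR}. Equation~\eqref{reduce} therefore gives
$\mathcal E\ge\Phi_{\min}+\frac\lambda2\E[\v e\cdot N\v e]$.

A minimizer of $\Phi$ fills $k^2<\zeta+\lambda nu^2/3$. This is a ball, and its radius
$k_0$ has $u(k_0)>0$. Deform the radius to $k_0[1+qP_2(\cos\theta)]$. Then $\Phi$ changes
by $O(q^2)$. The exchange energy changes from zero to
$-qk_0^3u(k_0)^2\beta(k_0)/15\pi^2+O(q^2)$. Here $\beta$ is Eq.~\eqref{beta} integrated
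over $0<k'<k_0$ with the extra weight $u(k')^2$, so it is positive. The two-slab state
with small $q>0$ and no unitary thus gives $\mathcal E<\Phi_{\min}$. Hence
$\E[\v e\cdot N\v e]<0$, which completes the proof.

These results fix the phase diagram near the $\lambda_s$ axis in regime A. For
$0<M<1$, stationarity of $f$ gives
$(1+M)^{2/3}-(1-M)^{2/3}=(\lambda_s+8\pi\lambda_d/3)M$. When
$\lambda_s-4/3=O(\lambda_d)$, statement b) yields
\begin{equation}
\frac{m^2}{n^2}=\frac{81}8\max\Big(\lambda_s+\frac{8\pi}3\lambda_d-\frac43,\,0\Big)
+o(\lambda_d).
\end{equation}
The boundary of Ref.~\cite{FF} has no shift linear in $\lambda_d$, because in a
uniformly magnetized sphere the demagnetizing field cancels the Lorentz field. The
true ground state removes the demagnetizing field, and is magnetized in a wedge that
Ref.~\cite{FF} assigns to the paramagnet. The slope agrees with the transverse
instability found in the random phase approximation by Sogo \textit{et al.}
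\cite{Sogo}. Our lower bound adds that no layered, paired or otherwise correlated
state preempts this transition at order $\lambda^2$ in the energy.

Equation~\eqref{lock} relates the anisotropy of the kinetic energy within a domain to
its magnetization, with no adjustable parameter. It could be tested by measuring
momentum distributions. For the value $\lambda_d\simeq0.01$ estimated for Dy in
Ref.~\cite{FF}, the saturated distortion is
$1-\alpha_1=2^{1/3}\pi\lambda_d/3\simeq0.013$. Our proof does not, however, cover the
metastable repulsive branch of a Feshbach resonance.

The result has other limits. The required $R$ or $g$ depends on $\lambda$, and regime B
uses the tail of the Gaussian. Order is proved on a scale $\ell$ that can be made
arbitrarily large, but not at infinite distance for fixed couplings. A jump of $m/n$
much smaller than $\sqrt{\lambda_d}$ at the transition is not excluded. In e), the
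density at large $\lambda$ is set by the cutoff, which arrests the collapse.

In summary, the ferro-nematic state survives the inclusion of all correlations and
all inhomogeneous competitors in two regimes of a rotation-invariant model with pair
interactions. At weak dipolar coupling its onset, its magnetization and its two
Fermi surfaces are determined exactly to first order.

\end{document}
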